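\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\def\ex{\mathrm{ex}}

\begin{document}
\title{Short computer-free proofs for local Tur\'an densities of hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The local Tur\'an density $t_r(q,p)$ is the least asymptotic edge density of an $r$-uniform hypergraph in which any $q$ vertices include a clique of size $p$. Fang, Gao, Ma and Song expressed $\lim_{p\to\infty}t_r(\lfloor\gamma p\rfloor+1,p+1)$ as one minus a Tur\'an density, and found exact values for several ranges of $\gamma$. Their exact values depend on six earlier results on Tur\'an densities, two of which were obtained by computer. We reprove both of their theorems without any of these results. The limit formula follows from one extremal choice of a vertex set, and the exact values follow from short estimates of Lagrangians. The argument also extends the range in which the value is $\frac19$ from $3\le\gamma<\frac{22}{7}$ to $3\le\gamma<\frac{13}{4}$.
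\end{abstract}

\section{Introduction}

An $r$-uniform hypergraph, or $r$-graph, $G$ has $\nu(G)$ vertices and $e(G)$ edges. We write $G[U]$ for the subgraph induced on $U\subset V(G)$. The set $U$ is independent if it contains no edge, and is a clique if all its $r$-subsets are edges. The largest size of an independent set is $\alpha(G)$. In a $3$-graph, $N(uv)$ is the set of vertices that form an edge with the pair $uv$, and the link of a vertex $v$ is the set of pairs that form an edge with $v$.

\subsection{Tur\'an problems}

Given a family $\mathcal F$ of $r$-graphs, let $\ex(n,\mathcal F)$ be the largest size of an $n$-vertex $r$-graph with no subgraph in $\mathcal F$. The ratio $\ex(n,\mathcal F)/\binom nr$ is non-increasing in $n$ by averaging \cite{KNS}, and its limit $\pi(\mathcal F)$ is the Tur\'an density of $\mathcal F$. Few of these densities are known for $r\ge3$, and many of the known values and bounds come from flag algebra computations; see for example \cite{BT}.

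\subsection{Local Tur\'an density}

\begin{definition}[see \cite{FHR}]
Let $q\ge p\ge r\ge2$. An $r$-graph has property $(q,p)$ if each set of $q$ vertices contains a clique of size $p$. The local Tur\'an density $t_r(q,p)$ is the limit, as $n\to\infty$, of the least edge density of an $n$-vertex $r$-graph with this property.
\end{definition}

Let $\mathcal G^r_{q,p}$ consist of the $r$-graphs $F$ with $\nu(F)=q$ and $\alpha(F)<p$. Passing to complements gives
\begin{equation}\label{complement}
t_r(q,p)=1-\pi(\mathcal G^r_{q,p}),
\end{equation}
and we work with complements throughout.

Generalizing a result of Frankl \cite{Frankl}, Frankl, Huang and R\"odl \cite{FHR} proved that $t_r(ap+1,p+1)\to a^{1-r}$ for every integer $a\ge2$. K\"uhn and Sauermann \cite{KS} recently showed that this value is attained for all large $p$. The case where $a$ is replaced by a real number $\gamma$ was raised in \cite{FHR}. Frankl and Nie \cite{FN} proved that the limit then exists, bounded it, and determined it for $r=3$ and $2\le\gamma<\frac73$. Independently, Fang, Gao, Ma and Song \cite{FGMS} obtained the two theorems below.

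\subsection{Our results}

We give simpler proofs of both main theorems of \cite{FGMS}. Let $\mathcal F^r_\gamma$ be the family of $r$-graphs $F$ with $\nu(F)>\gamma\alpha(F)$.

\begin{theorem}[Fang--Gao--Ma--Song, \cite{FGMS}]\label{limit}
For every integer $r\ge3$ and every real $\gamma>1$,
$$\lim_{p\to\infty}t_r(\lfloor\gamma p\rfloor+1,p+1)=1-\pi(\mathcal F^r_\gamma).$$
Moreover, for every $r\ge3$ there is a $\gamma$, for instance $\gamma=\frac r{r-1}$, for which the sequence equals its limit for all large $p$.
\end{theorem}

\begin{theorem}[Fang--Gao--Ma--Song \cite{FGMS}, with $\frac{22}7$ improved to $\frac{13}4$]\label{exact}\

\noindent(1) If $\gamma$ is fixed and $p$ is large enough, then
$$t_3(\lfloor\gamma p\rfloor+1,p+1)=
\begin{cases}
7/9 &\text{for } 3/2\le\gamma<5/3,\\
19/27 &\text{for } 5/3\le\gamma<7/4,\\
1/4 &\text{for } 2\le\gamma<7/3,\\
1/9 &\text{for } 3\le\gamma<13/4.
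\end{cases}$$

\noindent(2) If $\frac43\le\gamma<\frac75$ and $p$ is large enough, then $t_4(\lfloor\gamma p\rfloor+1,p+1)=1-\frac{4!}{4^4}$.

\noindent(3) If $r\ge3$ and $p\ge r^2-r-1$, then $t_r(rp+1,(r-1)p+1)=1-\frac{r!}{r^r}$.
\end{theorem}

\noindent{\bf Remark 1.}
The proof of Theorem \ref{exact} in \cite{FGMS} quotes Tur\'an densities of Frankl and F\"uredi \cite{FF}, Mubayi and R\"odl \cite{MR}, Pikhurko \cite{Pikhurko}, and Mubayi and Pikhurko \cite{MP}. It also quotes two flag algebra computations: the density $\frac8{27}$ of Baber and Talbot \cite{BT}, and Vaughan's upper bound on $\pi(K_6^3)$ (see \cite{BCL}). We use none of these. Our only outside tools are the minimax theorem and the fact that blow-ups preserve Tur\'an density, and the limit formula needs neither.

\medskip
\noindent{\bf Remark 2.}
We do not reprove the two computer results. The problem forbids all hypergraphs of small independence ratio at once, whereas those results forbid only a few of them. The stronger hypothesis is what allows the short arguments in Sections \ref{sec74} and \ref{secint}.

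\medskip
\noindent{\bf Remark 3.}
The proofs of the limit formula and of parts (1) and (2) use only that $q=\lfloor\gamma p\rfloor+1$ satisfies $\gamma p<q\le\gamma p+O(1)$. They therefore also apply to $\lceil\gamma p\rceil+1$.

\medskip
Section \ref{seclimit} contains the proof of Theorem \ref{limit}. Section \ref{secexact} recalls the extremal constructions and proves Theorem \ref{exact}. Section \ref{secend} discusses larger values of $\gamma$.

\section{Proof of Theorem \ref{limit}}\label{seclimit}

The idea of deleting sets with small independence number is due to \cite{Frankl,FHR}. In \cite{FHR,FGMS,FN} these sets are removed one by one while a potential function is tracked. It is enough to remove one largest set.

\begin{proof}[\bf Proof of Theorem \ref{limit}]
Put $q=\lfloor\gamma p\rfloor+1$. Since $\mathcal G^r_{q,p+1}\subset\mathcal F^r_\gamma$, we have $\pi(\mathcal G^r_{q,p+1})\ge\pi(\mathcal F^r_\gamma)$.

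Fix $\ell\ge r$. Choose $\beta>\gamma$ such that the finitely many $F\in\mathcal F^r_\gamma$ with $\nu(F)\le\ell$ all satisfy $\alpha(F)\le\nu(F)/\beta$. Let $p$ be so large that $q/\beta+\ell\le p$, and let $G$ be a large $\mathcal G^r_{q,p+1}$-free $r$-graph. Take a largest vertex set $S$, possibly empty, with
$$|S|\le q\qquad\text{and}\qquad\alpha(G[S])\le|S|/\beta.$$
Then $|S|\le q-\ell$, since otherwise any $q$-set containing $S$ has independence number at most $q/\beta+\ell\le p$. Hence $G-S$ contains no member of $\mathcal F^r_\gamma$ with at most $\ell$ vertices, because its vertices could be added to $S$. Averaging over $\ell$-sets shows that $G-S$ has density at most $\ex(\ell,\mathcal F^r_\gamma)/\binom\ell r$. As $|S|$ is bounded, for all large $p$ we obtain
$$\pi(\mathcal F^r_\gamma)\le\pi(\mathcal G^r_{q,p+1})\le\ex(\ell,\mathcal F^r_\gamma)\Big/\binom\ell r.$$
The right side tends to $\pi(\mathcal F^r_\gamma)$ as $\ell\to\infty$, so \eqref{complement} gives the limit formula.

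The last assertion follows from Section \ref{secexact}, which does not use this theorem. Let $\gamma=\frac r{r-1}$ and $p=(r-1)m+j$ with $0\le j\le r-2$, so that $q=rm+j+1$. Property $(q,p+1)$ implies property $(q-j,p+1-j)=(rm+1,(r-1)m+1)$. Thus Theorem \ref{exact}(3) gives $t_r(q,p+1)\ge1-r!/r^r$ for large $p$, and Proposition \ref{constructions} gives the reverse inequality.
\end{proof}

\section{Exact values of some local Tur\'an densities}\label{secexact}

\subsection{Extremal constructions}

The upper bounds come from the constructions of \cite{FHR,FGMS}.

\begin{proposition}\label{constructions}
Let $q>\gamma p$ and $p\ge r-1$. If $\gamma=\frac r{r-1}$, then $t_r(q,p+1)\le1-\frac{r!}{r^r}$. If $r=3$ and $\gamma=\frac53$, then $t_3(q,p+1)\le\frac{19}{27}$. If $r=3$ and $\gamma=a\ge2$ is an integer, then $t_3(q,p+1)\le\frac1{a^2}$.
\end{proposition}

\begin{proof}
Suppose $G$ has a list of independent sets such that every vertex lies in at least a $1/\gamma$ fraction of them. Then any $q$ vertices include at least $q/\gamma>p$ from one of these sets, so $G$ is $\mathcal G^r_{q,p+1}$-free. We use the following three hypergraphs.
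\begin{itemize}
\item The balanced complete $r$-partite $r$-graph has limiting density $r!/r^r$. List the complements of its $r$ parts.
\item Take parts $V_1,V_2,V_3,V_4$ of relative sizes $\frac13,\frac29,\frac29,\frac29$, and all triples in $V_1\times V_i\times V_j$ for $2\le i<j\le4$. The limiting density is $\frac8{27}$. List $V_2\cup V_3\cup V_4$ twice and each of $V_1\cup V_2$, $V_1\cup V_3$, $V_1\cup V_4$ once.
\item Take $a$ equal parts and all triples not contained in a part. The limiting density is $1-1/a^2$. List the parts.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Theorem \ref{exact}}

A \emph{weighting} of $G$ is a nonzero function $w\colon V(G)\to[0,\infty)$. Let $|w|$ be its total weight, and let $\alpha(G,w)$ be the largest weight of an independent set. If $w$ takes positive integer values, the blow-up $G(w)$ is obtained by replacing each vertex $v$ by $w(v)$ copies and each edge by a complete $r$-partite $r$-graph. It has $|w|$ vertices and independence number $\alpha(G,w)$. We quote the following standard fact.

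\begin{theorem}[Brown--Simonovits, \cite{BS}]\label{blowup}
Replacing each member of a finite family of $r$-graphs by one of its blow-ups does not change the Tur\'an density of the family.
\end{theorem}

For a probability vector $x$ on $V(G)$, let $\lambda(G,x)=r!\sum_{e\in E(G)}\prod_{v\in e}x_v$. This is the probability that $r$ independent $x$-random vertices form an edge; a tuple with a repeated vertex never counts as an edge. The Lagrangian of $G$ is $\lambda(G)=\max_x\lambda(G,x)$. Call $G$ \emph{dense} if it has an edge and there is a strictly positive probability vector $x$ such that:
\begin{itemize}
\item[(D1)] every two vertices lie in a common edge;
\item[(D2)] each vertex forms an edge with $r-1$ independent $x$-random vertices with probability $\lambda(G)$.
\end{itemize}

\begin{lemma}[\cite{MS,FR}]\label{dense}
Every $r$-graph with an edge has a dense induced subgraph with the same Lagrangian.
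\end{lemma}

\begin{proof}
Take a maximizer $x$ with smallest support, and restrict to that support. The partial derivatives of $\lambda(G,x)$ are then equal, and their $x$-average is $r\lambda(G)$. This is (D2). If no edge contained $u$ and $v$, then moving all the weight of $u$ to $v$ would preserve $\lambda(G,x)$ and shrink the support.
\end{proof}

For $r=2$, this gives the Motzkin--Straus theorem: a graph with clique number $\omega$ has Lagrangian $1-1/\omega$.

\begin{lemma}\label{reduction}
Let $q>p\ge r-1$ and $\rho\ge0$. Suppose that $\lambda(G)\le\rho$ for every dense $r$-graph $G$ satisfying
\begin{equation}\label{admissible}
\alpha(G,w)>p\quad\text{for all integer weightings $w$ with $|w|=q$.}
\end{equation}
Then $t_r(q,p+1)\ge1-\rho$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the finite family of $r$-graphs $F$ having a positive integer weighting $w$ with $|w|=q$ and $\alpha(F,w)\le p$. Each such $F(w)$ lies in $\mathcal G^r_{q,p+1}$, so $\pi(\mathcal G^r_{q,p+1})\le\pi(\mathcal F)$ by Theorem \ref{blowup}. If $G$ is $\mathcal F$-free, then all its induced subgraphs satisfy \eqref{admissible}. Lemma \ref{dense} gives $r!\,e(G)/\nu(G)^r\le\lambda(G)\le\rho$. Hence $\pi(\mathcal F)\le\rho$.
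\end{proof}

Fix, once and for all, an integer $M\ge45$ so large that
\begin{equation}\label{M}
\sum_{m=1}^M\binom{\lfloor4m/13\rfloor}{3}>\frac1{45}\binom M4 .
\end{equation}
This is possible because the left side is asymptotic to $(4/13)^3\binom M4$ and $(4/13)^3>\frac1{45}$.

\begin{definition}
An $r$-graph $G$ is \emph{$\beta$-light} if $\alpha(G,w)>|w|/\beta$ for every weighting $w$ supported on at most $M$ vertices.
\end{definition}

\begin{corollary}\label{light}
Let $1<\gamma<\beta$ and $\rho\ge0$. If every dense $\beta$-light $r$-graph has Lagrangian at most $\rho$, then $t_r(\lfloor\gamma p\rfloor+1,p+1)\ge1-\rho$ for all large $p$.
\end{corollary}

\begin{proof}
Let $q=\lfloor\gamma p\rfloor+1$, with $p$ so large that $q/\beta+M\le p$. Suppose a weighting $w$ shows that $G$ is not $\beta$-light. Scale it to have total $q$, and round each weight up or down to an integer while keeping this total. Every independent set now has weight at most $q/\beta+M\le p$. So \eqref{admissible} implies that $G$ is $\beta$-light, and Lemma \ref{reduction} applies.
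\end{proof}

In the rest of this section, $G$ is dense, $x$ is as in (D2), $n=\nu(G)$ and $\lambda=\lambda(G)$. Summing (D2) over all vertices gives
\begin{equation}\label{sum}
n\lambda=\mathbb E\bigl[\text{number of vertices forming an edge with $r-1$ independent $x$-random vertices}\bigr].
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{exact}]
Proposition \ref{constructions} supplies all the upper bounds. We prove the lower bounds.

\medskip
\emph{Part (3).} We use the fan of \cite{MP} with the weights chosen in \cite{FGMS}. By Lemma \ref{reduction}, it suffices to consider a dense $G$ in which every integer weighting of total $rp+1$ has $\alpha(G,w)>(r-1)p$. We show that $n=r$, so that $\lambda=r!/r^r$.

Otherwise take an edge $e$, a vertex $z\notin e$, and for each $v\in e$ an edge $e_v\supset\{z,v\}$. Put weight $p-r^2+2r\ge r-1$ on each vertex of $e$ and weight $(r-1)^2$ on $z$. Then, for each $v\in e$, add $r-1$ to every vertex of $e_v\setminus\{z,v\}$. The total is $rp+1$.

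The complement $T$ of an independent set meets every edge, so it contains some $v\in e$. It also contains $z$, or else meets $e_u\setminus\{z\}$ for each of the $r-1$ vertices $u\in e\setminus\{v\}$. In both cases $T$ has weight at least $(p-r^2+2r)+(r-1)^2=p+1$. Thus $\alpha(G,w)\le(r-1)p$, a contradiction.

\medskip
\emph{Part (2) and the first line of part (1).} Here we follow Sidorenko \cite{Sidorenko}. Let $r\in\{3,4\}$, and let $G$ be dense and $\frac{2r-1}{2r-3}$-light. By Corollary \ref{light}, we need $\lambda\le r!/r^r$.

Suppose $A\cup\{u\}$ and $A\cup\{v\}$ are distinct edges, where $|A|=r-1$. Take an edge $e\supset\{u,v\}$, and let $w=\mathbf 1_A+\mathbf 1_e$, so that $|w|=2r-1$. A set meeting all three edges either meets both $A$ and $e$, or contains both $u$ and $v$. It therefore has weight at least $2$, and $\alpha(G,w)\le2r-3$. This contradicts lightness.

So every $(r-1)$-set lies in at most one edge. By \eqref{sum}, $n\lambda$ is at most the probability that $r-1$ random vertices are distinct, which is largest for uniform $x$. For $r=3$ we get $\lambda\le(n-1)/n^2\le\frac29$. For $r=4$ we get $\lambda\le(n-1)(n-2)/n^3$, which is at most $\frac3{32}=\frac{4!}{4^4}$ when $n=4$ or $n\ge6$. The case $n=5$ cannot occur: (D1) requires two edges, and they would share three vertices.

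\medskip
\emph{The other lines of part (1)} follow from Corollary \ref{light} together with Propositions \ref{prop74} and \ref{propint} below.
\end{proof}

\subsection{Proof of Theorem \ref{exact} when $\frac53\le\gamma<\frac74$}\label{sec74}

\begin{lemma}\label{structure}
Let $G$ be a dense $\frac74$-light $3$-graph, and let $a,b$ be distinct vertices with $|N(ab)|\ge2$.
\begin{itemize}
\item[\rm(i)] The links of $a$ and $b$ are disjoint.
\item[\rm(ii)] If $ucd$ is an edge with $c,d\in N(ab)$, then $u\notin N(ab)$, and no other pair inside $N(ab)$ forms an edge with $u$.
\end{itemize}
\end{lemma}

\begin{proof}
Each argument below names at most nine vertices. Let $U$ consist of these vertices together with, for each pair of them, a vertex completing that pair to an edge. Then $|U|\le45\le M$.

By lightness and the minimax theorem, there is a random independent set $I\subset U$ with $\mathbb P(v\notin I)<\frac37$ for all $v\in U$. Realize the events $\{v\notin I\}$ as subsets of an interval, enlarge them to a common measure below $\frac37$, and rescale. We obtain an interval $\Omega$ with $|\Omega|>7$ and sets $C_v\subset\Omega$ with $|C_v|=3$, where $|\cdot|$ denotes measure. Since $I$ contains no edge, the three sets of any edge inside $U$ cover $\Omega$. Put $Z_{uv}=\Omega\setminus(C_u\cup C_v)$. Then
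\begin{equation}\label{hole}
|Z_{uv}|>1+|C_u\cap C_v|,\qquad\text{and}\qquad Z_{uv}\subset C_y\ \text{ for each edge $uvy\subset U$.}
\end{equation}
Every pair of named vertices lies in such an edge, so
\begin{equation}\label{overlap}
|C_u\cap C_v|<2\quad\text{for distinct named vertices $u,v$.}
\end{equation}

(i) Suppose $yz$ lies in both links, and take distinct $c,d\in N(ab)$. By \eqref{hole}, $|C_a\cap C_b|\ge|Z_{yz}|>1$. Hence $|C_c\cap C_d|\ge|Z_{ab}|>2$, contrary to \eqref{overlap}.

(ii) Write $Z=Z_{ab}$. Then $|Z|>1$, and $Z\subset C_c$ for every named $c\in N(ab)$. For named $c,c'\in N(ab)$ define
$$h(c,c')=|C_u\cap C_c|+|C_u\cap C_{c'}|-|C_u\cap Z|\ \ge\ |C_u\cap(C_c\cup C_{c'})|.$$
If $ucd$ is an edge with $c,d\in N(ab)$, inclusion--exclusion gives
$$7<|\Omega|=9-|C_u\cap C_c|-|C_u\cap C_d|-|(C_c\cap C_d)\setminus C_u|\le9-h(c,d)-|Z|.$$
Thus $h(c,d)<1$. In particular $u\notin N(ab)$, as otherwise $Z\subset C_u$ and $h(c,d)\ge|Z|>1$.

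Suppose two pairs inside $N(ab)$ form edges with $u$. If they meet, call them $cd$ and $cc'$. Then $C_d\cap C_{c'}$ contains both $Z$ and $Z_{uc}$. These sets are disjoint because $Z\subset C_c$, and each has measure more than $1$. This contradicts \eqref{overlap}.

If the pairs are disjoint, call them $cd$ and $c'd'$, and name vertices $y\in N(cc')$ and $y'\in N(dd')$. Since
$$h(c,c')+h(d,d')=h(c,d)+h(c',d')<2,$$
we may assume $h(c,c')<1$. Then $C_y$ contains $C_u\setminus(C_c\cup C_{c'})$, which has measure more than $2$. By \eqref{overlap}, $y=u$. So $cd$ and $cc'$ both form edges with $u$, which we have just excluded.
\end{proof}

\begin{proposition}\label{prop74}
Every dense $\frac74$-light $3$-graph has $\lambda\le\frac8{27}$.
\end{proposition}

\begin{proof}
Choose $ab$ with $k=|N(ab)|$ as large as possible. By (D1) and Lemma \ref{structure}(ii), the $\binom k2$ pairs inside $N(ab)$ are completed to edges by distinct vertices outside $N(ab)$. Hence
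\begin{equation}\label{order}
n\ge k+\binom k2 .
\end{equation}
Let $\omega$ be the clique number of the graph on $V(G)$ formed by the pairs $uv$ with $|N(uv)|\ge2$. Two random vertices are distinct with probability at most $1-\frac1n$. By Lemma \ref{structure}(i), some $\omega$ vertices have pairwise disjoint links, so (D2) gives the first inequality below. The second follows from \eqref{sum} and the Motzkin--Straus theorem:
\begin{equation}\label{two}
\omega\lambda\le1-\frac1n,\qquad n\lambda\le1-\frac1n+(k-1)\Bigl(1-\frac1\omega\Bigr).
\end{equation}
By the first inequality we may assume $\omega\le3$. If $k\le2n/5$, the second gives
$$\lambda\le\frac4{15}+\frac1{3n}-\frac1{n^2}\le\frac4{15}+\frac1{36}<\frac8{27}.$$
If $k>2n/5$, then \eqref{order} and $n\ge k+2$ leave three possibilities for $(n,k)$.

\emph{Case $(7,3)$.} We get $\lambda\le\frac27<\frac8{27}$ from the first inequality of \eqref{two} if $\omega=3$, and from the second if $\omega\le2$.

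\emph{Case $(6,3)$.} Equality holds in \eqref{order}, so each of $a,b$ completes a pair inside $N(ab)=\{c,d,c'\}$. These pairs differ, so we may assume that $acd$ and $bcc'$ are edges. Now $b,d\in N(ac)$, while $bc'$ lies in the links of both $a$ and $c$. This contradicts Lemma \ref{structure}(i).

\emph{Case $(4,2)$.} By Lemma \ref{structure}(i), $G$ is not complete, so we may assume $E(G)\subset\{123,124,134\}$. Then $\lambda\le6x_1(x_2x_3+x_2x_4+x_3x_4)\le2x_1(1-x_1)^2\le\frac8{27}$.
\end{proof}

\subsection{Proof of Theorem \ref{exact} when $2\le\gamma<\frac73$ or $3\le\gamma<\frac{13}4$}\label{secint}

As in \cite{CF,MR,FGMS}, we find a clique and then examine the links of its vertices. The clique comes from de Caen's inequality \cite{deCaen}. On its own, that inequality finds $K_6^3$ only above density $\frac9{10}$. Lightness forces many independent $4$-sets, and this lowers the threshold to $\frac89$.

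\begin{lemma}\label{clique}
Let $G$ be a dense $3$-graph. If $\lambda>\frac34$, then $G$ has a clique of size $4$. If $\lambda>\frac89$ and $G$ is $\frac{13}4$-light, then $G$ has a clique of size $6$.
\end{lemma}

\begin{proof}
Call a sequence of vertices \emph{complete} if the terms in any three positions form an edge. For a complete sequence $S$, let $g(S)$ be the probability that appending an $x$-random vertex destroys completeness. Let $g_k$ and $\sigma_k$ be the means of $g(S)$ and $g(S)^2$, where $S$ consists of $k$ independent $x$-random vertices conditioned to be complete. Then $g_2=1-\lambda$. If $g_k<1$, then $G$ has a clique of size $k+1$, and $g_{k+1}$ is defined.

Let $k\ge3$. A vertex that fails to extend $S$ forms a non-edge with two terms of $S$. So it fails to extend at least $k-2$ of the $k$ subsequences of length $k-1$. When $S$ is random, each of these subsequences is distributed as a complete $(k-1)$-sequence reweighted by $1-g$. Since $\sigma_{k-1}\ge g_{k-1}^2$, we obtain
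\begin{equation}\label{decaen}
(k-2)g_k\le k\,\frac{g_{k-1}-\sigma_{k-1}}{1-g_{k-1}}\le k\,g_{k-1}.
\end{equation}
If $\lambda>\frac34$, then $g_3\le3g_2<1$, which proves the first assertion.

For the second, note that $\sigma_2$ is at least the probability that four random vertices form an independent set. We bound this probability by the greedy count of \cite{FHR}. Sample a sequence of $M$ random vertices, and call a set of positions independent if the vertices in those positions form an independent set. By lightness, any $m$ positions include more than $4m/13$ that are independent. So one of the $m$ positions lies in at least $\binom{\lfloor4m/13\rfloor}3$ independent $4$-subsets of them. Delete that position and repeat, for $m=M,\dots,1$. By \eqref{M}, more than $\frac1{45}$ of all $4$-sets of positions are independent. Taking expectations gives $\sigma_2>\frac1{45}$. As $g_2<\frac19$, inequality \eqref{decaen} now yields
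$$g_3<3\cdot\frac{1/9-1/45}{8/9}=\frac3{10},\qquad g_4\le2g_3<\frac35,\qquad g_5\le\frac53g_4<1.\qedhere$$
\end{proof}

\begin{proposition}\label{propint}
For $a\in\{2,3\}$, every dense $\bigl(a+\frac1{a+1}\bigr)$-light $3$-graph has $\lambda\le1-\frac1{a^2}$.
\end{proposition}

\begin{proof}
Suppose $\lambda>1-1/a^2$. Lemma \ref{clique} provides a clique $P$ of size $2a$. For vertices $y,y'$, let $m(y,y')$ be the number of $v\in P$ for which $vyy'$ is not an edge; in particular $m(y,y)=2a$. By (D2),
$$\sum_{y,y'}x_yx_{y'}\,m(y,y')=2a(1-\lambda)<\frac2a .$$
Let $z$ be a probability vector minimizing this quadratic form, and let $\mu<2/a$ be the minimum. At a minimum, $\sum_{y'}z_{y'}m(y,y')=\mu$ for every $y$ in the support of $z$.

We choose $y_1,\dots,y_{a+1}$ in this support one at a time, starting anywhere. Given $y_1,\dots,y_j$ with $j\le a$, the $z$-average of $\sum_{i\le j}m(y_i,\cdot)$ is $j\mu<2$. So we can choose $y_{j+1}$ with
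\begin{equation}\label{greedy}
\sum_{i\le j}m(y_i,y_{j+1})\le1.
\end{equation}
The chosen vertices are distinct, because $m(y,y)>1$.

Let $Q=\{y_1,\dots,y_{a+1}\}$ and $w=a\mathbf 1_P+2\cdot\mathbf 1_Q$, so that $|w|=2(a^2+a+1)$. An independent set $I$ has $|I\cap P|\le2$. If $|I\cap Q|\le1$ or $I\cap P=\emptyset$, then $I$ has weight at most $2a+2$. Otherwise, note that $m(y,y')\ge|I\cap P|$ for all $y,y'\in I$. Applying \eqref{greedy} to the last vertex of $I\cap Q$ gives $(|I\cap Q|-1)\,|I\cap P|\le1$. Then $I$ has weight $a+4\le2a+2$. Hence $|w|/\alpha(G,w)\ge a+\frac1{a+1}$, which contradicts lightness.
\end{proof}

\section{Concluding remarks}\label{secend}

The restriction $a\le3$ in Proposition \ref{propint} is needed only to find the clique $P$, provided we take $M\ge3a+1$. If $\pi(K^3_{2a})\le1-1/a^2$, then every $3$-graph with larger Lagrangian has a blow-up containing $K^3_{2a}$, and so contains $K^3_{2a}$ itself. Under this hypothesis the same proof gives
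$$t_3(\lfloor\gamma p\rfloor+1,p+1)=\frac1{a^2}\qquad\text{for } a\le\gamma<a+\frac1{a+1}\text{ and all large }p.$$
The range obtained in \cite{FGMS} under the same hypothesis is $a\le\gamma<a+\frac1{2a+1}$. The estimate in Lemma \ref{clique} is too weak to remove the hypothesis when $a=4$.

Fang, Gao, Ma and Song also asked whether the sequence in Theorem \ref{limit} is eventually constant for every $\gamma$. This holds for integers by \cite{KS} and in the ranges of Theorem \ref{exact}. Our arguments do not settle the general case.

\end{document}
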